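# On the Number of Equivalence Queries for Learning Polynomial Recursive Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A P-finite automaton is a weighted automaton whose weights are polynomials in the current position. Buna-Marginean, Cheval, Shirmohammadi and Worrell gave a polynomial-time exact learner for these automata. It makes $O((n+d)^2ns)$ equivalence queries, where $n$ is the number of states, $d$ the degree, and $s$ the length of the longest counterexample. We remove the dependence on $s$. Our randomised polynomial-time learner is always correct and makes $O(n^2d\log^2(2nd))$ equivalence queries in expectation. A deterministic variant makes $O(n^2d\log(s+2))$. Both extend to weights that are rational functions. We also prove that every polynomial-time learner needs $(n^2d)^{1-o(1)}$ equivalence queries, and that none can keep all its hypotheses polynomial in the size of the target.

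## 1 Introduction

Active learning builds a model of a system by questioning it. In Angluin's model of a minimally adequate teacher [1], a *membership query* asks for the value of the target function on a word. An *equivalence query* submits a hypothesis, which is either accepted or refuted by a counterexample. The first kind of query amounts to running the system, whereas the second amounts to verifying it. It is therefore natural to ask how few equivalence queries a polynomial-time learner can make.

For deterministic automata [1] and weighted automata over a field [6], $n+1$ equivalence queries suffice for an $n$-state target, whatever counterexamples are supplied. Buna-Marginean, Cheval, Shirmohammadi and Worrell [9] extended polynomial-time learnability to *P-finite automata*, whose weights are polynomials in a position counter. For a target of dimension $n$ and degree $d$, their proof gives $O((n+d)^2ns)$ equivalence queries, where $s$ is the length of the longest counterexample. Their polynomial bound on the size of the output also involves $s$. The teacher controls this parameter, and it can be exponential in the size of the target.

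**Contributions of this paper.** We determine the number of equivalence queries needed for polynomial-time learning of P-finite automata, up to a factor $(nd)^{o(1)}$.

- Our main result, Theorem 5.6, gives a polynomial-time learner that never errs and makes $O(n^2d\log^2(2nd))$ equivalence queries in expectation, against every teacher. A deterministic variant makes $O(n^2d\log(s+2))$ equivalence queries, and never more than a polynomial in the size of the target.
- The output has size polynomial in that of the target, and no more states than a shortest representation of the target. If the teacher gives shortest counterexamples, the running time is polynomial in the size of the target alone.
- These results also hold when the weights are rational functions. In the unary case this removes the restriction in [9] to monic recurrences.
- Over a binary alphabet, every polynomial-time learner needs $(n^2d)^{1-o(1)}$ equivalence queries (Theorem 6.2). Thus passing from constant to linear weights raises the cost from at most $n+1$ to $n^{2-o(1)}$.
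- Every polynomial-time learner can be forced to submit intermediate hypotheses of size $s^{\Omega(1)}$, on targets of size polylogarithmic in $s$ (Theorem 6.3).

The number of membership queries remains polynomial in $s$, and we have not optimised this polynomial. We leave open whether a deterministic learner can match the randomised bound.

**Related Work.** To our knowledge, the bound of [9] is the best previous one for P-finite automata. Other work on weighted automata treats principal ideal domains [11], number rings [3] and termination over general semirings [7], with weights that do not depend on the position.

We take from [9] the analysis of chains of modules, the resulting bound on shortest witnesses, and the idea of interpolating transitions. Our table is a layered version of that of [6], as used for algebraic branching programs [13]. Preserving spans of matrix products over blocks of doubling length is an idea of Forbes and Shpilka's hitting sets [10]. Trading membership queries for equivalence queries goes back to [4, 8]. The first lower bound uses Behrend's spheres [5] in the manner of Ruzsa and Szemerédi [14]. The second is an adversary argument in the style of Angluin [2].

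## 2 Overview

### Polynomial and Rational Tail-Recursive Programs

A P-finite automaton $\mathcal A=(\alpha,\mu,\beta)$ of dimension $n$ over $\Sigma$ consists of a row vector $\alpha\in\mathbb Q^n$, an $n\times n$ matrix $\mu(\sigma,x)$ for each letter $\sigma$, and a column vector $\beta(x)$. For $w=\sigma_1\cdots\sigma_\ell$ put
$$\mu(w,x)=\mu(\sigma_1,x)\,\mu(\sigma_2,x+1)\cdots\mu(\sigma_\ell,x+\ell-1).$$
The automaton computes $f(w)=\alpha\,\mu(w,1)\,\beta(|w|+1)$. As a program, it replaces its arguments $(\boldsymbol y,x)$ by $(\boldsymbol y\mu(\sigma,x),x+1)$ on reading $\sigma$.

We treat two classes together. With *polynomial weights*, the entries of $\mu$ and $\beta$ lie in $\mathbb Q[x]$, as in [9]. With *rational weights*, they are rational functions with no pole at a positive integer. For example,
$$\alpha=\begin{bmatrix}1&0\end{bmatrix},\quad \mu(a)=I,\quad \mu(b)=\begin{bmatrix}1&1/x\\0&1\end{bmatrix},\quad \beta=\begin{bmatrix}0\\1\end{bmatrix}$$
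sums $1/i$ over the positions $i$ that carry $b$. Polynomial weights cannot do this, since they introduce only finitely many primes into denominators.

An automaton has *degree at most $d$* if, for some polynomial $q$ without positive integer roots, $q$ and all entries of $q\mu(\sigma)$ and $q\beta$ are polynomials of degree at most $d$. For polynomial weights we take $q=1$. We always take the bounds $n$ and $d$ to be at least $1$. The *size* of an automaton is the length of its encoding, with polynomials written densely and numbers in binary.

### Learning Model

The learner knows $\Sigma$ and which of the two classes is in use, but not $n$ or $d$. Its hypotheses belong to that class. It runs in *polynomial time* if, at every moment, the time spent is polynomial in the size of the target and the length of the longest counterexample so far.

A randomised learner must meet this bound, and be correct, for all outcomes of its random choices. It may sample uniformly from an explicitly listed set. The teacher may know all past random choices.

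### Learning Algorithm

The learner fixes a horizon $T$ and maintains an ordinary weighted automaton for the words shorter than $T$. Once this automaton is correct on sufficiently many short words, linear algebra extrapolates it to the target (Section 4). However, it may need about $nT$ corrections, so almost all of these must be found without the teacher.

To find them, the learner keeps lists of words for each scale $1,2,4,\ldots,T$, and tests its automaton on their concatenations at every position. It rewrites each counterexample, scale by scale, as a concatenation of listed words. Whenever the rewriting gets stuck, the lists grow.

A word of length $\ell$ has a transition matrix of degree at most $d\ell$. Words whose matrices span a space over $\mathbb Q(x)$ can therefore lose rank at only $O(n^2d\ell)$ positions. There are $\ell$ ways to align blocks of length $\ell$, and an average alignment meets only $O(n^2d)$ of these positions. This leads to $O(n^2d)$ enlargements of the lists per scale, and $O(n^2d\log T)$ in all.

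To remove the factor $\log T$, the learner also guesses enlargements at random. A counterexample that causes only a few enlargements is then likely to have been anticipated.

## 3 Background on Module Theory

Write $\langle S\rangle_R$ for the $R$-span of $S$. Let $O_t$ be the ring of rational functions with no pole at $t\in\mathbb Q$. Both $\mathbb Q[x]$ and $O_t$ are principal ideal domains, and $x-t$ is the only prime of $O_t$, up to units. The degree of a vector or matrix is the largest degree of an entry. We begin with a form of the chain bound of [9].

**Proposition 3.1.** *Let $R$ be $\mathbb Q[x]$ or $O_t$. Let $g_1,\ldots,g_r\in R^N$ have a nonzero $r\times r$ minor $\Delta$. Consider a chain of rank-$r$ submodules of $R^N$ containing the $g_i$. Its number of strict inclusions is at most the number of prime factors of $\Delta$ in $R$, counted with multiplicity.*

*Proof.* The chain lies in the $\mathbb Q(x)$-span of the $g_i$, on which projection to the coordinates of the minor is injective. The projected modules are free submodules of $R^r$ of rank $r$. The determinant of a basis of each divides $\Delta$, and a strict inclusion replaces this determinant by a proper divisor. ∎

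The next proposition limits how often dependence over $\mathbb Q(x)$ can fail after evaluation.

**Proposition 3.2.** *Let $V_1\subseteq\cdots\subseteq V_e$ be finite sets of vectors in $\mathbb Q[x]^N$ of degree at most $D$. Suppose that $v_i\in\mathbb Q[x]^N$ and $t_i\in\mathbb Q$ satisfy, for $1\le i\le e$,*
$$v_i\in\langle V_i\rangle_{\mathbb Q(x)},\qquad v_i(t_i)\notin\big\langle g(t_i):g\in V_i\cup\{v_{i'}:i'<i,\ t_{i'}=t_i\}\big\rangle_{\mathbb Q}.$$
*Then $e\le ND$.*

*Proof.* Choose a basis $g_1,\ldots,g_r$ of $\langle V_e\rangle_{\mathbb Q(x)}$ by taking a maximal independent subset of $V_1$ and extending it within $V_2$, then $V_3$, and so on. Let $\Delta$ be a nonzero $r\times r$ minor of this basis. Its degree is at most $ND$.

Fix $t$. Start with $\langle g_1,\ldots,g_r\rangle_{O_t}$ and adjoin, in order, the $v_i$ with $t_i=t$. The rank stays $r$, and we claim that each $v_i$ enlarges the module. Otherwise
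$$v_i=\sum_j a_jg_j+\sum_{i'<i,\ t_{i'}=t}b_{i'}v_{i'}$$
with coefficients in $O_t$. Since $v_i$ and the $v_{i'}$ lie in $\langle V_i\rangle_{\mathbb Q(x)}$, we have $a_j=0$ unless $g_j\in V_i$. Evaluating at $t$ contradicts the hypothesis.

By Proposition 3.1, the number of $i$ with $t_i=t$ is at most the multiplicity of $t$ as a root of $\Delta$. Summing over $t$ gives the result. ∎

We also need a standard degree bound (compare [12]).

**Proposition 3.3.** *Let $A\in\mathbb Q[x]^{N\times M}$ and $b\in\mathbb Q[x]^N$ have degree at most $D$. If $Ap=b$ has a polynomial solution, it has one of degree at most $ND$. The module $\ker A$ is generated by vectors of degree at most $ND$.*

*Proof.* Choose a nonzero minor $\Delta$ of order $r=\operatorname{rank}A$, and call its columns pivots. For each other column $i$, Cramer's rule gives a kernel vector of degree at most $rD$, with $\Delta$ in coordinate $i$ and zero in the other non-pivot coordinates. Subtracting multiples of these vectors from a solution reduces its non-pivot coordinates modulo $\Delta$. Cramer's rule then bounds the degrees of its pivot coordinates by $rD$. Taking $b=0$ gives the second assertion. ∎

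## 4 P-finite Automata

### 4.1 Equivalence

For an automaton of dimension $n$ and degree at most $d$, put
$$B(v)=\mu(v,x)\beta(x+|v|),\qquad B^\circ(v)=q(x)\cdots q(x+|v|)\,B(v).$$
Then $B^\circ(v)$ is a polynomial vector of degree at most $d(|v|+1)$, and
$$f(uv)=\alpha\,\mu(u,1)\,B(v)(|u|+1).\tag{1}$$
For polynomial weights, the following argument is that of [9].

**Proposition 4.1.** *The $B^\circ(v)$ with $|v|<2n^2d$ generate the $\mathbb Q[x]$-module spanned by all the $B^\circ(v)$. In particular, a nonzero $f$ is nonzero on some word shorter than $2n^2d$.*

*Proof.* Assume $\beta\ne0$, and let $M_i$ be generated by the $B^\circ(v)$ with $|v|\le i$. We have $B^\circ(\sigma v)(x)=q(x)\mu(\sigma,x)B^\circ(v)(x+1)$. Hence the chain $(M_i)$ is constant as soon as two consecutive terms agree, and the same holds for the chain of their $\mathbb Q(x)$-spans.

The rank is therefore constant from $i=n-1$. As $M_{n-1}$ is generated in degree at most $nd$, Proposition 3.1 allows at most $n^2d$ further strict inclusions. The last assertion follows from (1) with $u$ empty. ∎

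Applying this to a difference of automata gives the following.

**Corollary 4.2.** *Two automata of dimensions $n_1,n_2$ and degrees at most $d_1,d_2$ are equivalent if they agree on all words shorter than $2(n_1+n_2)^2(d_1+d_2)$.*

By storing the position in the state, we can *unroll* a P-finite automaton into an ordinary weighted automaton that agrees with it below a given length and is zero elsewhere. For ordinary weighted automata, the usual basis computation [15] tests equivalence and finds a counterexample in polynomial time. Applied one length at a time, it also finds words spanning the forward or backward vectors of each length.

### 4.2 Extrapolation from Short Words

Put $L(m)=1000m^{15}$.

**Proposition 4.3.** *There is a polynomial-time procedure that takes $m$ in unary and a weighted automaton computing a function $h$, and either fails or returns a P-finite automaton $\mathcal E_m$. It has the following properties.*

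1. *The dimension of $\mathcal E_m$ is at most $4m^5$ and its degree is at most $18m^5$. Its size is polynomial in $m$, $|\Sigma|$ and the largest bit length of a value $h(w)$ with $|w|<L(m)$.*
2. *Suppose that $f$ has an automaton of dimension and degree at most $m$, and that $h=f$ on words shorter than $L(m)$. Then the procedure succeeds and $\mathcal E_m$ computes $f$.*

*Proof.* Using spanning sets of forward and backward vectors, compute:

- a maximal set $C$ of words shorter than $2m^3$ such that the functions $u\mapsto h(uc)$, for $c\in C$, are linearly independent on $|u|<24m^7$;
- for each $t<24m^7$, a maximal set $U_t\subseteq\Sigma^t$ such that the functions $v\mapsto h(uv)$, for $u\in U_t$, are linearly independent on $|v|\le2m^3$.

Fail if $|C|>4m^5$ or some $|U_t|>m$. Take unknown polynomials $e$ and $p_{c,v}$ of degree at most $9m^5$, for $c\in C$ and $v\in\{\varepsilon\}\cup\Sigma C$. Impose on their coefficients the linear equations
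$$e(|u|+1)\,h(uv)=\sum_{c\in C}p_{c,v}(|u|+1)\,h(uc)\qquad\Big(u\in\bigcup_tU_t\Big).\tag{2}$$

For polynomial weights, choose a solution with $e=1$, and fail if there is none. For rational weights, compute a basis $(e^{(i)},p^{(i)})$ of the solution space and put $(e,p)=\sum_i e^{(i)}\cdot(e^{(i)},p^{(i)})$. Fail if this $e$ has a positive integer root, which can be tested in polynomial time. Return the automaton with state set $C$ and
$$\alpha'_c=h(c),\qquad \mu'(\sigma)_{c,c'}=p_{c,\sigma c'}/e,\qquad\beta'_c=p_{c,\varepsilon}/e.$$
Property 1 follows from the construction.

For property 2, let $(\alpha,\mu,\beta)$ be the given automaton for $f$, and put $Q=q(x)\cdots q(x+2m^3)$. Both $Q$ and the vectors $QB(v)$ with $|v|\le2m^3$ are polynomial, of degree at most $3m^4$. We use the following fact.

> $(\ast)$ Let $p_v$, for $|v|\le2m^3$, be polynomials of degree at most $9m^5$. If $\sum_vp_v(|u|+1)f(uv)=0$ for all $u\in\bigcup_tU_t$, then this holds for every word $u$.

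Indeed, maximality of the $U_t$ extends the identity to all $|u|<24m^7$. By (1), its left side is computed by $(\alpha,\mu,\sum_vp_vB(v))$, which has degree at most $12m^5$. So Proposition 4.1 applies.

By (1), $|U_t|\le m$. The vectors $QB(c)$ are independent over $\mathbb Q$, so $|C|\le m(3m^4+1)\le4m^5$. By $(\ast)$ and maximality of $C$, each function $u\mapsto f(uv')$ with $|v'|<2m^3$ is a $\mathbb Q$-linear combination of the functions $u\mapsto f(uc)$.

Let $|v|\le2m^3$. Propositions 4.1 and 3.3 express $B^\circ(v)$ in terms of the $B^\circ(v')$ with $|v'|<2m^3$, using coefficients of degree at most $3m^5$. Hence $QB(v)$ is a combination of these $B(v')$ with polynomial coefficients of degree at most $3m^5+6m^4\le9m^5$. It follows that (2) has a solution with $e=Q$.

For polynomial weights, $Q=1$. For rational weights, a positive integer root of $\sum_i(e^{(i)})^2$ would be a root of every $e^{(i)}$, and so of $Q$. Thus the procedure succeeds in both cases. By $(\ast)$, every solution of (2) satisfies it for all $u$, and so does every polynomial combination of solutions. Induction on $u$ now gives $\alpha'\mu'(u,1)=(f(uc))_{c\in C}$, and the equation for $v=\varepsilon$ shows that $\mathcal E_m$ computes $f$. ∎

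The same construction lets us remove states. The proof is in Appendix A.

**Proposition 4.4.** *Suppose we are given an automaton $\mathcal H$ and, in unary, an upper bound $m$ on its dimension and degree. In polynomial time we can compute an equivalent automaton that has no more states than any equivalent automaton of degree at most $m$.*

## 5 Learning

Fix an automaton $\mathcal A$ of dimension $n$ and degree at most $d$ for the target $f$. The learner works in *stages*, each with a fixed horizon $T=2^J$, where $J\ge1$. Sections 5.1–5.4 concern a single stage.

### 5.1 Tables and Defects

We pad words to a common length. Let $\Gamma=\Sigma\cup\{\#\}$. Define $F(w\#^i)=f(w)$ for $w\in\Sigma^*$ and $i\ge1$, and let $F$ vanish on all other words. A value of $F$ costs at most one membership query. The function $F$ is computed by
$$\hat\alpha=\begin{bmatrix}\alpha&0\end{bmatrix},\quad\hat\mu(\sigma)=\begin{bmatrix}\mu(\sigma)&0\\0&0\end{bmatrix},\quad\hat\mu(\#)=\begin{bmatrix}0&\beta\\0&1\end{bmatrix},\quad\hat\beta=\begin{bmatrix}0\\1\end{bmatrix}.$$

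Put $N=(n+1)^2$. For a nonempty word $y$, regard
$$A_y(x)=q(x)\cdots q(x+|y|-1)\,\hat\mu(y,x)$$
as a vector in $\mathbb Q[x]^N$, of degree at most $d|y|$. For fixed $u$, $v$ and $|y|$, the value $F(uyv)$ is a linear function of $A_y(|u|+1)$. The vectors $A_y$ are used only in the analysis.

A *table* consists of sets $R_t\subseteq\Gamma^t$ and $C_t\subseteq\Gamma^{T-t}$, for $0<t<T$, such that $H_t=(F(rc))_{r\in R_t,c\in C_t}$ is square and invertible. Initially these sets are empty. We also put $R_0=C_T=\{\varepsilon\}$. For a nonempty word $y=\sigma_1\cdots\sigma_\ell$ and $0\le t\le T-\ell$, define
$$F_t(y)=(F(ryc))_{r\in R_t,\ c\in C_{t+\ell}},$$
$$P_t(y)=F_t(\sigma_1)H_{t+1}^{-1}F_{t+1}(\sigma_2)\cdots H_{t+\ell-1}^{-1}F_{t+\ell-1}(\sigma_\ell).$$
A product through an empty index set is zero. We think of $P_t(y)$ as the table's prediction of $F_t(y)$.

The table defines a function $h$ on $\Sigma^*$, given by $h(w)=P_0(w\#^{T-|w|})$ for $|w|<T$ and $h(w)=0$ otherwise. It is computed by a weighted automaton with state set $R_0\cup\cdots\cup R_{T-1}$, transition blocks $F_t(\sigma)H_{t+1}^{-1}$ and final weights $P_t(\#^{T-t})$. Since $H_t$ factors through $\mathbb Q^{n+1}$, we have $|R_t|\le n+1$. The automaton thus has at most $(n+1)T$ states.

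A *defect* is a pair $(t,y)$ with $F_t(y)\ne P_t(y)$. A single letter never gives a defect. An *error* is a word $W\in\Gamma^T$ such that $(0,W)$ is a defect. In particular, if $|w|<T$ and $h(w)\ne f(w)$, then padding $w$ gives an error.

**Proposition 5.1.** *Given a defect, we can add a row and a column to some $H_t$ in polynomial time, keeping it invertible. A stage contains fewer than $(n+1)T$ such repairs.*

*Proof.* Given a defect $(t,y)$, let $z\sigma$ be the shortest prefix of $y$ that gives a defect at $t$. Then $z$ is nonempty and $P_t(z)=F_t(z)$. With $t'=t+|z|$, the matrix
$$F_t(z\sigma)-F_t(z)H_{t'}^{-1}F_{t'}(\sigma)$$
has a nonzero entry, say at $(r,c)$. Add $rz$ to $R_{t'}$ and $\sigma c$ to $C_{t'}$. That entry is the Schur complement of the old $H_{t'}$ in the new one, so the new matrix is invertible. The count follows from $|R_t|\le n+1$. ∎

### 5.2 Retiling a Counterexample

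A set $S$ of words *exposes* a defect $(t,y)$ if $y$ is a factor of a concatenation of at most three words of $S$. The position $t$ is unrestricted. If the words of $S$ have length at most $T$, exhaustive search finds an exposed defect, if one exists, in time polynomial in $|S|$, $T$ and the size of $\mathcal A$.

For a *scale* $0\le j\le J$ and an *offset* $0\le o<2^j$, the *grid* $(j,o)$ cuts a word of length $T$ after each position congruent to $o$ modulo $2^j$. The resulting nonempty intervals are its *windows*. A window is *full* if it has length $2^j$, and *short* otherwise. Only the first and last windows can be short. For $j\ge1$, a window of scale $j$ meets at most three windows of any grid of scale $j-1$.

The learner keeps a *global list* $G_j$ of words for each scale and a *local list* $Y_{j,o}$ for each grid. They are empty at the start of a stage and are kept when the table is repaired.

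The routine `attempt(W,j,o)` takes a copy of an error $W$ and scans the windows of grid $(j,o)$ from left to right. In each window it substitutes the first word of $G_j\cup Y_{j,o}$ of the right length for which the whole word remains an error. If there is none, the attempt *fails*, and the content of that window is its *witness*. If all windows are filled, it returns the resulting error.

```
def retile(W) =                             // W is an error
  for j = 0 to J:
    while attempt(W,j,o) fails for at least half of the offsets o:
      // one step at scale j
      for each failing o: add its witness y_o to Y[j,o]
      add y_p to G[j], for a uniformly random failing offset p
    o_j := a uniformly random offset whose attempt succeeds
    W   := attempt(W,j,o_j)
    S_j := G[j] ∪ Y[j,o_j]
    if S_j exposes a defect: return that defect
```

Each iteration of the while loop is a *step*. In the *deterministic variant*, a step adds all its witnesses to $G_j$, and $o_j$ is the least successful offset. We call `retile` only when the union of all lists exposes no defect.

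**Proposition 5.2.** *Suppose that an attempt on grid $(j,o)$ fails with witness $y$, in a window beginning at position $t+1$. Then*
$$A_y(t+1)\notin\big\langle A_z(t+1):z\in G_j\cup Y_{j,o},\ |z|=|y|\big\rangle_{\mathbb Q}.\tag{3}$$
*A stage has at most $2NT$ steps at each scale, and every call of `retile` returns a defect.*

*Proof.* While scale $j$ is being processed, no window content gives a defect at any position. For $j=0$ the contents are letters. For $j>0$ they are factors of concatenations of at most three words of $S_{j-1}$, which exposes no defect. Nor does a listed word of scale $j$ give a defect, since it either was listed before the call or is such a content.

Let $uyv$ be the current word when the attempt fails, with $|u|=t$. For $z=y$, and for every candidate replacement $z$, we therefore have
$$F(uzv)-P_0(uzv)=F(uzv)-P_0(u)H_t^{-1}\,F_t(z)\,H_{t+|y|}^{-1}P_{t+|y|}(v),$$
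where the outer factors are omitted if $u$ or $v$ is empty. The right side is linear in $A_z(t+1)$. It vanishes for every candidate but not for $y$. This proves (3).

By (3), adding $y$ to $Y_{j,o}$ increases the dimension of $\langle A_z(t+1):z\in Y_{j,o},\ |z|=|y|\rangle_{\mathbb Q}$. Hence each window accounts for at most $N$ failures in the steps of a stage. The grids of scale $j$ have at most $T+2^j\le2T$ windows in total, which bounds the number of steps.

If the call reaches the end of scale $J$, then $W$ is an error made of at most two words of $S_J$. So $S_J$ exposes a defect. ∎

### 5.3 Bounding the Number of Steps

Let $\nu_j$ be the total number of steps at scale $j$ in the stage, and put $K=4N(d+3)=O(n^2d)$. Expectations are conditional on the history before the stage.

**Proposition 5.3.** *In the deterministic variant $\nu_j\le K$. In the randomised variant $\mathbb E[\nu_j^2]\le K^2$.*

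*Proof.* Put $\ell=2^j$. Classify the failures in the steps at scale $j$, using the lists as they stand at the start of each step. A failure with witness $y$ is:

- *short* if its window is short;
- *exceptional* if its window is full and $A_y\in\langle A_z:z\in G_j,\ |z|=\ell\rangle_{\mathbb Q(x)}$;
- *generic* otherwise.

There are at most $2\ell$ short windows, and so at most $2N\ell$ short failures. Failures in full windows with the same starting position belong to the same grid and to different steps. The earlier witnesses are thus in that grid's local list when the later failures occur. By (3), Proposition 3.2 applies to the exceptional failures with $D=d\ell$, and bounds their number by $Nd\ell$. Altogether, at most $N(d+2)\ell$ failures are not generic.

Each step has at least $\ell/2$ failures. So there are at most $4N(d+2)$ steps in which at least half the failures are not generic. Let $Z$ count the remaining steps.

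Adding a generic witness to $G_j$ raises the dimension of the $\mathbb Q(x)$-span above, which is at most $N$. In the deterministic variant this gives $Z\le N$. In the randomised variant, each of the $Z$ steps raises the dimension with conditional probability at least $1/2$. Hence $Z$ is stochastically dominated by the number of fair coin tosses needed to obtain $N$ heads. That number has second moment $4N^2+2N\le(3N)^2$. Therefore $\mathbb E[\nu_j^2]^{1/2}\le4N(d+2)+3N\le K$. ∎

### 5.4 Anticipating Cheap Counterexamples

Suppose that a randomised call of `retile` stops at scale $j^*$, after making $a_j$ steps at each scale $j$. Define its *cost* as
$$\kappa=\sum_{j=1}^{j^*}a_j\log_2\big(144\,|S_{j-1}|^6\big).$$
The call is *cheap* if $a_0=0$ and $\kappa\le J$. We show that cheap calls can be imitated without knowing an error.

For a set of words $S$ and offsets $o,p$, define a set $X_j(S,o,p)$ as follows. Choose a window of grid $(j,p)$. Fill each window of grid $(j-1,o)$ that meets it with a word of $S$ of the right length. Then $X_j(S,o,p)$ consists of all contents of the chosen window obtained in this way, together with a dummy element $\bot$.

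Apart from the first two and the last two, the windows of grid $(j,p)$ are full, meet only full windows of the finer grid, and meet them in the same pattern. So there are at most five patterns, and for nonempty $S$,
$$|X_j(S,o,p)|\le5|S|^3+1\le6|S|^3.\tag{4}$$

A *blind run* leaves the lists unchanged. It starts with $o_0=0$ and $S_0=G_0\cup Y_{0,0}$, and does the following for $j=1,\ldots,J$.

1. Count the tails before the first head in fair coin tosses, stopping at $J$. Call the result $a$.
2. Choose offsets $p_1,\ldots,p_a,o_j$ of scale $j$ independently and uniformly.
3. For each $i\le a$, choose uniformly one element of $X_j(S_{j-1},o_{j-1},p_i)$ and one of $X_j(S_{j-1},o_{j-1},o_j)$.
4. Let $S_j$ consist of $G_j\cup Y_{j,o_j}$ and the chosen elements other than $\bot$.

The run *succeeds* if some $S_j$ exposes a defect.

**Proposition 5.4.** *Fix the table and the lists, and let $\rho$ be the probability that a blind run succeeds. For every error $W$, the call `retile(W)` is cheap with probability at most $T^3\rho$.*

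*Proof.* Once $W$ is fixed, an execution of `retile` is determined by its random offsets. At scale $j\ge1$ it draws $a_j+1$ offsets, each uniformly from a set of at least $2^{j-1}$ elements. A given cheap execution therefore has probability at most
$$\prod_{j=1}^{j^*}2^{-(j-1)(a_j+1)}.$$

Say that a blind run *copies* this execution if it makes the following choices at every scale $1\le j\le j^*$. It takes $a=a_j$ and draws the same offsets in the same order. For each step $i$, it chooses the word added to $G_j$ in that step and the word added to $Y_{j,o_j}$, or $\bot$ if there was no such word.

These choices are available: cheapness gives $a_j\le J$, and the error processed at scale $j$ is tiled by $S_{j-1}$ on grid $(j-1,o_{j-1})$. By induction, a copying run builds the same sets $S_j$ as the execution, so it succeeds. By (4), copying has probability at least
$$\prod_{j=1}^{j^*}2^{-(a_j+1)}\,2^{-j(a_j+1)}\,\big(6|S_{j-1}|^3\big)^{-2a_j}.$$

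The ratio of this product to the previous one is $4^{-j^*}2^{-\kappa}\ge T^{-3}$. Two distinct executions first differ in an offset drawn at a scale that both reach, so no blind run copies both. Summing over the cheap executions gives the result. ∎

### 5.5 The Exact Learner

Put $k=\max(2,|\Sigma|)$. Before each equivalence query the learner performs four tests, using only membership queries.

- **(a)** Compare $h$ with $f$ on all words $w$ with $k^{|w|}<T$. There are fewer than $2T$ of them.
- **(b)** For each $m$ with $L(m)\le T$, apply Proposition 4.3 to $h$. If $\mathcal E_m$ exists and differs from $h$ on a word shorter than $T$, find one such word by unrolling, and compare $h$ with $f$ on it.
- **(c)** Check whether the union of all lists exposes a defect.
- **(d)** Perform $T^4$ independent blind runs.

A disagreement between $h$ and $f$ in (a) or (b) gives a defect by padding.

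```
def exact_learner() =
  T := the least power of two that is at least k
  repeat:                                   // a stage
    empty the table and all lists
    repeat:                                 // a round
      if tests (a)-(d) find a defect: repair it; begin the next round
      H := E_m for the least m in test (b) such that E_m agrees
           with h on all words shorter than T;
           the weighted automaton for h if there is no such m
      match equivalence_oracle(H) with
      | None              -> return reduce(H)
      | Some w, |w| >= T  -> T := T^2; begin the next stage
      | Some w, |w| <  T  -> repair the defect retile(w #^(T-|w|))
```

Here `reduce` applies Proposition 4.4 with $m$ equal to the size of the hypothesis. The deterministic variant starts from $T=2$, omits (d), and uses the deterministic version of `retile`. Every hypothesis agrees with $h$ on words shorter than $T$, so the word passed to `retile` is an error.

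Write $m_0=\max(n,d)$ and $L_0=L(m_0)$.

**Proposition 5.5.** *Suppose that, at an equivalence query, $T\ge L_0$ and $h=f$ on all words shorter than $L_0$. Then the hypothesis is $\mathcal E_m$ for some $m\le m_0$, and it is correct. This applies in particular whenever $T\ge k^{L_0}$.*

*Proof.* By Proposition 4.3, $\mathcal E_{m_0}$ computes $f$. Since test (b) found no defect, it agrees with $h$ on all words shorter than $T$. The hypothesis is thus some $\mathcal E_m$ with $m\le m_0$, and it agrees with $f$ on these words. As
$$T\ge L_0\ge2(m_0+4m_0^5)^2(m_0+18m_0^5),$$
it is correct by Corollary 4.2. The last assertion follows from test (a). ∎

**Theorem 5.6.** *Let the target be computed by a P-finite automaton $\mathcal A$ of dimension $n$ and degree at most $d$, with polynomial or rational weights. Let $s$ be the length of the longest counterexample. Both variants of `exact_learner` always return a correct automaton, in time polynomial in $s$ and the size of $\mathcal A$. Moreover:*

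1. *Against every teacher, the randomised variant makes $O(n^2d\log^2(2nd))$ equivalence queries in expectation.*
2. *The deterministic variant makes $O(n^2d\log(s+2))$ equivalence queries, and never more than a polynomial in $n$, $d$ and $\log k$.*
3. *The output has size polynomial in that of $\mathcal A$. It has no more states than any smallest-size automaton for the target.*
4. *Every incorrect hypothesis has a counterexample of length polynomial in $n$ and $d$. Hence, with shortest counterexamples, the running time is polynomial in the size of $\mathcal A$ alone.*

*Proof.* **Termination and running time.** Every round of a stage except the last ends with a repair, so a stage has at most $(n+1)T$ rounds. By Proposition 5.5, a stage with $T\ge k^{L_0}$ is the last one. Thus the learner terminates, and its output is equivalent to an accepted hypothesis.

The horizon is squared only after a counterexample of length at least $T$. So $T\le\max(2k,s^2)$ at all times, with $s$ the longest length seen so far. By Proposition 5.2, the lists have size polynomial in $n$ and $T$. The table entries are values of $F$ on words of length $T$. Their bit lengths, and those of the matrices $P_t(y)$, are polynomial in $T$ and the size of $\mathcal A$. All operations therefore take polynomial time, for every outcome of the random choices.

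**Item 1.** Since initially $T\ge k$, there are at most $\lceil\log_2L_0\rceil+1=O(\log(2nd))$ stages. Fix one. Each of its equivalence queries except the last is followed by a call of `retile`. Every call is of at least one of three kinds.

*Cheap calls.* Condition on the history at the start of a round, and let $\rho$ be as in Proposition 5.4. A call occurs only if all blind runs fail. Whichever counterexample the teacher then chooses, the probability that the round contains a cheap call is at most
$$(1-\rho)^{T^4}\,T^3\rho\le1/T.$$
So the expected number of cheap calls is at most $n+1$.

*Calls with $a_0>0$.* There are at most $\nu_0$ of these, and $\mathbb E[\nu_0]\le K$.

*Calls of cost greater than $J$.* A step adds at most one word to each list, so $|S_{j-1}|\le2\nu_{j-1}$. For $z\ge0$ we have $\log_2(2z+1)\le\log_2(2K+1)+2z/K$. The total cost of all calls in the stage is therefore at most
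$$\sum_{j=1}^J\nu_j\Big(8+6\log_2(2K+1)+\frac{12\,\nu_{j-1}}K\Big).$$
By Proposition 5.3 and the Cauchy–Schwarz inequality, $\mathbb E[\nu_j]\le K$ and $\mathbb E[\nu_j\nu_{j-1}]\le K^2$. The expected total cost is thus at most $JK(20+6\log_2(2K+1))$. Dividing by $J$ bounds the expected number of these calls by $O(K\log K)$.

Each stage therefore uses $O(n^2d\log(2nd))$ equivalence queries in expectation, whatever its horizon. Summing over the stages proves item 1.

**Item 2.** Every call of `retile` makes at least one step, since otherwise test (c) would have found its defect. By Proposition 5.3, a stage uses at most $1+K(J+1)$ equivalence queries. The values of $J$ are $1,2,4,\ldots$, and the last is at most both $2\log_2(s+2)$ and $2L_0\log_2k$. Summing gives both bounds.

**Item 3.** Consider the accepted hypothesis. If $T<L_0$, it was computed in polynomial time from a table of horizon less than $L_0$. If $T\ge L_0$, then $h=f$ on words shorter than $T$, so Proposition 5.5 shows that it is some $\mathcal E_m$ with $m\le m_0$. In both cases its size is polynomial in that of $\mathcal A$, using Proposition 4.3(1). The same then holds for the output of `reduce`.

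A smallest-size automaton for $f$ is no larger than the accepted hypothesis. Its degree is therefore at most the bound used by `reduce`, and Proposition 4.4 gives the claim about states.

**Item 4.** If $T\ge L_0$, Proposition 5.5 shows that an incorrect hypothesis is wrong on a word shorter than $L_0$. If $T<L_0$, its dimension and degree are at most $(n+1)L_0$, and Corollary 4.2 applies. ∎

## 6 Lower Bounds

In this section $\Sigma=\{0,1\}$ and all targets have polynomial weights. Learners may be randomised, and their output is counted as a last equivalence query. In the constructions, a transition has weight $1$ unless another weight is given.

### 6.1 The Number of Equivalence Queries

A *password family* with $M$ slots and password length $\lambda$ consists of the functions
$$f_\pi=\sum_{a=1}^Mc_a\,\mathbf 1_{u_a\pi_av_a},\qquad\pi=(\pi_1,\ldots,\pi_M)\in(\{0,1\}^\lambda)^M,$$
where $\mathbf 1_w$ is the indicator of the word $w$. The numbers $c_a\ne0$ and the words $u_a,v_a$ do not depend on $\pi$. We require the $M2^\lambda$ *candidates* $u_azv_a$, with $z\in\{0,1\}^\lambda$, to be distinct.

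**Proposition 6.1.** *Let $D\ge3$, $n\ge2$, $d\ge1$ and $2^\lambda\ge n$. There is a password family with password length $\lambda$ and*
$$\left\lfloor\frac{n^{2-4/D}\,d}{D^2(2\lambda+2)^{2D+3}}\right\rfloor\le M\le n^2d$$
*whose members have automata of dimension at most $n$ and degree at most $d$. The sizes of these automata and the lengths of the candidates are bounded by a fixed polynomial in $nd$.*

*Proof.* Suppose first that $n<2(\lambda+1)^{D+1}$. Then $M=\lfloor d/(\lambda+1)\rfloor$ slots suffice. Use the words $0^{a(\lambda+1)}1\pi_a$, for $0\le a<M$. One state reads the leading zeros, and passes to a second state on a $1$ at a position congruent to $1$ modulo $\lambda+1$. The second state reads the password belonging to the current position. It accepts only at the end of that password, and cannot continue past it. All transitions vanish at position $M(\lambda+1)+1$. This prescribes weights in $\{0,1\}$ at no more than $d+1$ positions, and we interpolate.

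Otherwise, let $m\ge1$ be the largest integer with $2(\lambda+1)^{D+1}m^D\le n$, and put $\Omega=\{0,\ldots,m-1\}^D$. Inner products of points of $\Omega$ take at most $Dm^2$ values. So there are distinct points $v_0,\ldots,v_{r-1}\in\Omega$ of equal norm, with $r\ge m^{D-2}/D$. Likewise, for each $i$ there are a number $\gamma_i$ and a set $I_i\subseteq\Omega$, of size at least $m^{D-2}/D$, on which $p\cdot v_i=\gamma_i$. Give the points $p\in\Omega$ distinct names $\bar p\in\{0,1\}^\lambda$.

The slots are the pairs $(t,p)$ with $0\le t<rd$ and $p\in I_i$, where $i=t\bmod r$. The word of such a slot is
$$0^t\,1\,\bar p\,\pi_{t,p}\,0^{3r+1-i}.\tag{5}$$
The automaton has four parts.

1. A cycle with states $0,\ldots,r-1$ and initial state $0$ reads zeros with weight $x-rd$.
2. For each $p\in\Omega$, a path reads $\bar p$ and ends in the state $(0,p)$ of part 3. On letter $1$, state $i$ of the cycle leads to the start of this path whenever $p\in I_i$.
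3. There are states $(l,z)$ for $0\le l\le\lambda$ and $z\in\{0,\ldots,(\lambda+1)m-1\}^D$. For each $i$, each $p\in I_i$ and $1\le l\le\lambda$, an edge goes from $(l-1,p+(l-1)v_i)$ to $(l,p+lv_i)$. Its endpoints determine $i$ and $p$. Its weight on $\sigma$ is interpolated from the $d$ slots $(t,p)$ with $t\equiv i\pmod r$. At $x=t+\lambda+1+l$ it is $1$ if $\sigma$ is the $l$-th letter of $\pi_{t,p}$, and $0$ otherwise.
4. A path $b_0,\ldots,b_{3r}$ reads zeros, and $b_{3r}$ is the only final state. On letter $0$, state $(\lambda,z)$ leads to $b_{i'}$ for each $i'<r$ with $z\cdot v_{i'}=\gamma_{i'}+\lambda\|v_{i'}\|^2$. At most $2rd$ integers $\delta$ with $-r<\delta<rd$ are not multiples of $r$. Distribute them among sets $E_r,\ldots,E_{3r-1}$ of size at most $d$. For $r\le j<3r$, the edge leaving $b_j$ has weight $\prod_{\delta\in E_j}(x-\delta-2\lambda-3-j)$.

Consider an accepting run of nonzero weight. It begins by reading $0^t1\bar p$, with $t<rd$ and $p\in I_i$ for $i=t\bmod r$. If it enters part 4 at $b_{i'}$, it leaves $b_j$ at position $(t-i')+2\lambda+3+j$. The weights there force $i'=i$.

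Let $v_{i_1},\ldots,v_{i_\lambda}$ be the displacements of the run in part 3. The condition for entering $b_i$ gives $\sum_lv_{i_l}\cdot v_i=\lambda\|v_i\|^2$. Since all the norms are equal, $\sum_l\|v_{i_l}-v_i\|^2=0$. So the run follows the edges belonging to $i$ and $p$, and reads the word (5). Conversely, each word (5) has exactly one such run, and its weight is nonzero and independent of $\pi$.

The degree is at most $d$. The number of states is at most
$$4r+1+\lambda m^D+(\lambda+1)^{D+1}m^D\le2(\lambda+1)^{D+1}m^D\le n.$$
There are between $dm^{2D-4}/D^2$ and $dm^{2D}$ slots. Maximality of $m$ gives $m^D\ge n/(2\lambda+2)^{D+1}$, which yields the bounds on $M$. In both constructions all roots, interpolation nodes and word lengths are $O(nd)$, which gives the bound on size. ∎

**Theorem 6.2.** *For every $\epsilon>0$ there is a constant $c$ with the following property. For every polynomial-time learner, and all $n\ge2$ and $d\ge1$, some target of dimension at most $n$ and degree at most $d$ requires*
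$$\Omega\big(n^{2-\epsilon}d/\log^c(nd)\big)$$
*equivalence queries in expectation. The implied constant depends on $\epsilon$ and the learner. This holds even if hypotheses are arbitrary functions and counterexamples are shortest possible.*

*Proof.* Use Proposition 6.1 with $D\ge\max(3,4/\epsilon)$. The teacher returns the least counterexample in length-lexicographic order. Say that a query *identifies* $f_\pi$ if its hypothesis is correct on all words no longer than the longest candidate. Such a hypothesis determines $\pi$.

Up to the first identifying query, the running time is at most some $\tau$ that is polynomial in $nd$ and independent of $\lambda$. Choose $\lambda=O(\log(nd))$ with $2^\lambda\ge\max((\tau+1)^4,\ n^2d+2)$. We may assume $M\ge1$, since otherwise the claimed bound is constant.

Fix the learner's random choices, and count the targets identified within $M/4$ equivalence queries. The answers to membership queries are determined by specifying, for each slot, the first query that hits its word, if any. This gives at most $(\tau+1)^M$ possibilities. An equivalence query either identifies the target, or returns a candidate, or returns the least non-candidate on which the hypothesis is nonzero. So the number of these targets is at most
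$$(\tau+1)^M\,(M2^\lambda+2)^{M/4}\le2^{3\lambda M/4}.$$
Since $\lambda\ge4$, this is at most half of the $2^{\lambda M}$ targets. Averaging over the random choices, some target requires at least $M/8$ queries in expectation. The theorem follows with $c=2D+3$. ∎

### 6.2 The Size of Hypotheses

Although the output of our learner is small, its intermediate hypotheses may grow with $s$. This cannot be avoided.

**Theorem 6.3.** *For each $g\ge2$ there are a family of targets of size $g^{O(1)}$ and a number $s$, with $2^g\le s\le g^22^{g+1}$, such that the following holds. For every polynomial-time learner, some target in the family and some teacher force it to submit a hypothesis of dimension or degree greater than $(s/2)^{1/3}$, with probability $1-o(1)$ as $g\to\infty$. All earlier counterexamples have length at most $s$.*

*Proof.* Put $r=g^2$ and $m=rg$. For $1\le i\le m$ let $\ell_i=2^{g-\lceil i/r\rceil}$, and let
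$$w=0^{\ell_1}1\,0^{\ell_2}1\cdots0^{\ell_m}1,\qquad s=|w|=r(2^g-1+g).$$
Let $e_i$ be the position of the $i$-th letter $1$ in $w$, with $e_0=0$. Define
$$p_i(x)=(x-e_i)\prod_{c=0}^{3r}(x-e_{i-1}+c\,\ell_i).$$

Choose $\theta_1,\ldots,\theta_m$ independently and uniformly among the first $2g$ primes. The automaton for $f_\theta$ has, for each $i$, a cycle of $\theta_i$ states that reads zeros with weight $p_i$. It starts in state $0$ of the first cycle. From state $\ell_i\bmod\theta_i$ of cycle $i$, the letter $1$ leads to state $0$ of the next cycle, or to the final state if $i=m$. Its size is $g^{O(1)}$. The value $f_\theta(w)$ is nonzero and independent of $\theta$.

We claim that
$$\Pr_\theta[f_\theta(w')\ne0]\le2^{-r}\qquad\text{for every }w'\ne w.\tag{6}$$
We may assume that $w'=0^{j_1}1\cdots0^{j_m}1$ and that, for each $i$, no zero of its $i$-th block is read at a root of $p_i$. Let $i$ be the first index with $j_i\ne\ell_i$. The root $e_i$ forces $j_i<\ell_i$.

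We show by induction that $j_{i'}<\ell_{i'}$ for $i<i'\le\min(m,i+r)$. Since blocks $i,\ldots,i'-1$ have been shortened, block $i'$ starts at a position $y$ with $e_{i-1}<y\le e_{i'-1}$. Moreover,
$$e_{i'-1}-e_{i-1}\le r(2\ell_{i'}+1)\le3r\ell_{i'}.$$
So one of $y,\ldots,y+\ell_{i'}-1$ is a root of $p_{i'}$, and $j_{i'}<\ell_{i'}$.

If $i+r\ge m$, then $j_m=0$ while $\ell_m=1$, so $f_\theta(w')=0$. Otherwise, a nonzero value requires $\theta_{i'}$ to divide $\ell_{i'}-j_{i'}$ for all $i<i'\le i+r$. Each of these differences lies in $[1,2^{g-1}]$ and so has fewer than $g$ prime factors. This proves (6).

Call a hypothesis *small* if its dimension and degree are at most $(s/2)^{1/3}$. By Proposition 4.1, a small hypothesis that is not identically zero is nonzero on some word shorter than $w$. Consider the following answers, which do not depend on $\theta$.

- A membership query receives $f_\theta(w)$ on $w$, and $0$ on every other word.
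- A small hypothesis that is identically zero receives the counterexample $w$.
- Any other small hypothesis receives the least word on which it is nonzero.

Let $\tau=2^{O(g)}$ exceed the learner's time bound for these targets and counterexamples of length at most $s$. Fix its random choices. Run it with these answers for $\tau$ time units, or until it submits a hypothesis that is not small.

By (6), all the answers are valid for $f_\theta$ with probability at least $1-\tau2^{-g^2}$. In that event no small hypothesis is accepted, so the time bound forces the learner to submit one that is not small. Averaging over the random choices gives a single $\theta$ for which this happens with probability $1-o(1)$. ∎

## A Proof of Proposition 4.4

We use the fact that the Smith normal form of a matrix over $\mathbb Q[x]$, together with unimodular transformation matrices, can be computed in deterministic polynomial time [12, 16].

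Let $f$ be the function computed by $\mathcal H$. Unroll $\mathcal H$ to length $L(m)$ and apply Proposition 4.3. This gives sets $C$ and $U_t$, and an automaton $(\alpha',\mu',\beta')$ for $f$ whose state vector after reading $u$ is $\phi(u)=(f(uc))_{c\in C}$.

Call $p\in\mathbb Q[x]^C$ a *relation* if $\phi(u)\,p(|u|+1)=0$ for all $u$. By $(\ast)$, the relations of degree at most $9m^5$ are the solutions of a linear system indexed by $\bigcup_tU_t$. Compute a basis of these solutions, and let $\mathcal N$ be the $\mathbb Q[x]$-module that it generates. Every element of $\mathcal N$ is a relation.

Take an automaton for $f$ of least dimension $n$ among those of degree at most $m$. Then $n\le m$. Define $B$ and $Q$ from it as in Section 4. The kernel of the map $p\mapsto\sum_cp_cQB(c)$ consists of relations, by (1). It is generated in degree at most $3m^5$, by Proposition 3.3, so it is contained in $\mathcal N$. Thus $\mathbb Q[x]^C/\mathcal N$ is a quotient of a submodule of $\mathbb Q[x]^n$, and is generated by $n$ elements.

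The Smith form gives a basis $b_1,\ldots,b_{|C|}$ of $\mathbb Q[x]^C$ and polynomials $\delta_1\mid\cdots\mid\delta_{|C|}$, possibly zero, such that the $\delta_ib_i$ generate $\mathcal N$. Reducing the quotient modulo a prime that divides all the non-unit $\delta_i$ shows that there are at most $n$ of them.

Let $P$ have as columns the $b_i$ with $\delta_i$ a non-unit, and let $P'$ consist of the corresponding rows of the inverse of the basis matrix. The columns of $I-PP'$ lie in $\mathcal N$, so
$$\phi(u)=\phi(u)\,P(|u|+1)\,P'(|u|+1).$$
By induction, the automaton
$$\big(\alpha'P(1),\ \ P'(x)\,\mu'(\sigma,x)\,P(x+1),\ \ P'(x)\,\beta'(x)\big)$$
has state vector $\phi(u)P(|u|+1)$ after reading $u$. It therefore computes $f$, with at most $n$ states. ∎
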